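\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,dsfont}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\La}{\Lambda}
\newcommand{\Lp}{\mathsf L}
\newcommand{\W}{\mathsf W}
\newcommand{\So}{{\mathcal S_1}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lemma}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}
\newtheorem{cl}[thm]{COROLLARY}
\newtheorem{assumptions}[thm]{ASSUMPTIONS}
\theoremstyle{definition}
\newtheorem{defin}[thm]{DEFINITION}
\theoremstyle{remark}
\newtheorem{remarks}[thm]{REMARKS}
\numberwithin{equation}{section}

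\begin{document}

\title[The Casini--Huerta trace formula]{The Casini--Huerta trace formula for massless Dirac fermions: intersecting sets and the exact class of test functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all continuous test functions for which the Casini--Huerta operator of free massless Dirac fermions on the line is trace class. This is done for two intervals, which may intersect, and for two disjoint finite unions of intervals. The criterion consists of a Besov condition and a Dini condition for dilations, and the trace formula holds whenever it is met. In particular, we prove a conjecture of Ferro, Pfeiffer and Spitzer. For a smaller class, which still contains all of their test functions and hence all R\'enyi entropies, we extend the formula to Borel sets. For disjoint Borel sets, the R\'enyi mutual information is well-defined exactly when the integral in the formula converges.
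\end{abstract}

\maketitle

\section{Introduction}

The ground state of free massless Dirac fermions of one chirality on the line is the quasi-free state given by the projection $P\coloneqq1_{\R^+}(-\ii\,\dd/\dd x)$ on $\Lp^2(\R)$. This projection has the principal-value kernel
\[
P(x,y)=\frac12\delta(x-y)+\frac{\ii}{2\pi}\frac1{x-y}\,.
\]
The restriction of the state to a Borel set $S\subset\R$ is described by $P(S)\coloneqq1_SP1_S$. Its R\'enyi entropy of index $\alpha>0$ is formally $\tr h_\alpha(P(S))$, where
\[
h_\alpha(t)\coloneqq\frac{\ln[t^\alpha+(1-t)^\alpha]}{1-\alpha}\quad(\alpha\ne1),\qquad h_1(t)\coloneqq-t\ln t-(1-t)\ln(1-t)\,.
\]
This trace is infinite even for an interval. Following Casini and Huerta \cite{CH04}, one therefore studies, for Borel sets $\La,\La'$ and a test function $f\in\mathsf C([0,1])$, the operator
\begin{equation}\label{def F}
F(\La,\La';f)\coloneqq f(P(\La))+f(P(\La'))-f(P(\La\cap\La'))-f(P(\La\cup\La'))\,.
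\end{equation}
For disjoint sets and $f=h_\alpha$, its trace is the R\'enyi mutual information, also called entanglement entropy. Put
\[
J(E,E')\coloneqq\int_E\dd x\int_{E'}\dd y\,\frac1{(x-y)^2}\,,\qquad J\coloneqq J(\La\setminus\La',\La'\setminus\La)\,,
\]
and
\[
f^\circ(t)\coloneqq f(t)-(1-t)f(0)-tf(1)\,,\qquad U(0,1;f)\coloneqq\int_0^1\dd t\,\frac{f^\circ(t)}{t(1-t)}\,.
\]
Our subject is the range of validity of the formula
\begin{equation}\label{formula}
\tr F(\La,\La';f)=\frac{U(0,1;f)}{2\pi^2}\,J\,.
\end{equation}

For $f=h_1$ and disjoint finite unions of intervals, \eqref{formula} goes back to Casini and Huerta \cite{CH04,CH09}. Longo and Xu \cite{LX18} proved it for the sum of the two diagonal blocks of $F$, and identified the trace with Araki's relative entropy. Ferro, Pfeiffer and Spitzer \cite[Theorems 1.3 and 1.5]{FPS} combined an inequality of Sobolev \cite{Sob17} with a trace formula of Widom \cite{Wid82} to show that $F$ itself is trace class and satisfies \eqref{formula}. Their sets are again disjoint finite unions of intervals. Their test functions are continuous, are $\mathsf C^2$ off a finite set $\mathcal X\supset\{0,1\}$, and satisfy
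\begin{equation}\label{FPS class}
|f^{(n)}(t)|\le C\operatorname{dist}(t,\mathcal X)^{\eps-n}\,,\quad n=1,2\,,\quad\text{for some }\eps\in(0,1)\,.
\end{equation}
This includes every $h_\alpha$. They conjectured the same for two intersecting intervals \cite[Conjecture 4.3]{FPS}, and proved this for polynomials. To our knowledge the conjecture has remained open.

We prove the conjecture and replace \eqref{FPS class} by a necessary and sufficient condition. The condition is best stated in the variable $s$ with $t=\tau(s)\coloneqq(1+\ee^{-2\pi s})^{-1}$. Throughout,
\begin{equation}\label{def g}
g\coloneqq f^\circ\circ\tau\in\mathsf C_0(\R)\,,\qquad\text{so that}\quad U(0,1;f)=2\pi\int_\R\dd s\,g(s)\quad\text{if }g\in\Lp^1(\R)\,.
\end{equation}
We write $\delta_h^2G\coloneqq G(\cdot+h)-2G+G(\cdot-h)$.

\begin{defin}
A function $f\in\mathsf C([0,1])$ belongs to $\cA$ if $g\in\Lp^1(\R)$ and
\begin{align}
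\int_0^1\frac{\dd h}{h^2}\,\|\delta_h^2g\|_{\Lp^1}&<\infty\,,\label{B}\\
\int_0^1\frac{\dd h}{h}\,\|g(\ee^h\,\cdot)-g\|_{\Lp^1}&<\infty\,.\label{D}
\end{align}
It belongs to $\cA_+$ if both $G(s)=g(s)$ and $G(s)=sg(s)$ are integrable and satisfy $\int_0^1\dd h\,h^{-2}\ln(2/h)\|\delta_h^2G\|_{\Lp^1}<\infty$.
\end{defin}

Lemma \ref{classes} shows that \eqref{FPS class} implies $f\in\cA_+$, and that $\cA_+\subset\cA$. Null sets are ignored throughout.

\begin{assumptions}\label{assump}
The sets $\La,\La'$ are either two intervals or two disjoint finite unions of intervals, and $0<J<\infty$.
\end{assumptions}

The main result is the following.

\begin{thm}\label{main}
Let $\La,\La'$ satisfy Assumptions \ref{assump} and let $f\in\mathsf C([0,1])$. Then $F(\La,\La';f)$ is trace class if and only if $f\in\cA$. In that case \eqref{formula} holds.
\end{thm}

\begin{remarks}
\begin{enumerate}
\item If $J=0$, then one set contains the other and $F=0$. For two intersecting intervals $I_1,I_2$ one has
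\[
J=\ln\frac{|I_1||I_2|}{|I_1\cap I_2||I_1\cup I_2|}\,,
\]
understood as a limit if one of them is unbounded. So Theorem \ref{main} contains \cite[Theorems 1.3, 1.5 and Conjecture 4.3]{FPS}.
\item Integrability and \eqref{B} together say that $g$ lies in the Besov space $B^1_{1,1}(\R)$. This space is familiar from Peller's characterization of trace-class Hankel operators \cite[Chapter 6]{Pel03}, and from the work of Frank and Pushnitski on functions of perturbed operators \cite{FP15,FP19}. Condition \eqref{D} is of a different kind and does not follow from \eqref{B}; see Section \ref{discussion}.
\item The proof rests on the explicit diagonalization of $P(S)$, which is classical \cite{KP59,Ros66} and was used in this context in \cite{CH09,LX18}. In the resulting coordinates each $f(P(S))$ is essentially a convolution. Two sets with a common endpoint give slightly different coordinates there, and \eqref{D} is the exact cost of passing from one to the other.
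\end{enumerate}
\end{remarks}

For $f\in\cA_+$ the sets need no regularity. The next theorem is proved in the appendix.

\begin{thm}\label{Borel}
Let $f\in\cA_+$, let $\La,\La'\subset\R$ be Borel sets, and write $F=F(\La,\La';f)$.
\begin{enumerate}
\item[(a)] If $\La\setminus\La'$ and $\La'\setminus\La$ have disjoint closures in $\R\cup\{\infty\}$, then $F$ is trace class and \eqref{formula} holds.
\item[(b)] Let $\La$ and $\La'$ be disjoint. If $J<\infty$, then each of the blocks $1_\La F1_\La$ and $1_{\La'}F1_{\La'}$ has trace norm at most $C_fJ$ and trace $U(0,1;f)J/(4\pi^2)$. Here $C_f$ depends only on $f$. Conversely, if $U(0,1;f)\ne0$ and one of these blocks is trace class, then $J<\infty$.
\end{enumerate}
\end{thm}

In (b) the passage to blocks cannot be avoided, since $F$ need not be trace class when $J<\infty$ (Section \ref{discussion}). For disjoint sets we therefore define, as in \cite{LX18},
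\[
\mathsf{EE}(\La,\La';\alpha)\coloneqq\tr\big[1_\La F(\La,\La';h_\alpha)1_\La\big]+\tr\big[1_{\La'}F(\La,\La';h_\alpha)1_{\La'}\big]\,,
\]
provided both blocks are trace class. This equals $\tr F(\La,\La';h_\alpha)$ whenever $F$ is trace class.

\begin{cl}
Let $\alpha>0$ and let $\La,\La'$ be disjoint Borel sets. Then $\mathsf{EE}(\La,\La';\alpha)$ is well-defined if and only if $J<\infty$, and in that case
\[
\mathsf{EE}(\La,\La';\alpha)=\frac{1+\alpha}{12\alpha}\int_\La\dd x\int_{\La'}\dd y\,\frac1{(x-y)^2}\,.
\]
For possibly intersecting sets as in Theorem \ref{Borel}(a), $\tr F(\La,\La';h_\alpha)=\frac{1+\alpha}{12\alpha}J$.
\end{cl}

\begin{proof}
The function $h_\alpha$ satisfies \eqref{FPS class}, and $U(0,1;h_\alpha)=\pi^2(1+\alpha)/(6\alpha)$; see \cite[Remarks 1.2 and Corollary 1.6]{FPS}. Apply Theorem \ref{Borel}.
\end{proof}

\section{Trace-class properties}

\subsection{Notation and elementary estimates}

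We write $\So$ for the trace class, and $C,c$ for positive constants that may change from line to line. The Wiener algebra $\W$ consists of the functions $\beta(a)=\int\dd s\,\ee^{\ii as}m(s)$ with $m\in\Lp^1(\R)$, normed by $\|\beta\|_\W\coloneqq\|m\|_{\Lp^1}$. Let
\[
\gamma(a)\coloneqq\frac1{2\pi}\int_\R\dd s\,\ee^{\ii as}g(s)\,,
\]
a priori a tempered distribution. Then $\Op(g)\coloneqq g(-\ii\,\dd/\dd u)$ has the kernel $\gamma(u-v)$. Moreover, $g\in\Lp^1$ if and only if $\gamma\in\W$, and in that case
\begin{equation}\label{gamma0}
\gamma(0)=\frac{U(0,1;f)}{4\pi^2}\,.
\end{equation}

A \emph{multiplier} is a function $M(x,y)=\int\dd\mu(\lambda)\,\varphi_\lambda(x)\psi_\lambda(y)$ with $|\varphi_\lambda|,|\psi_\lambda|\le1$ and $\mu$ a finite complex measure. Its norm is the infimum of $\|\mu\|$. Multipliers form a Banach algebra. Multiplying a kernel by $M$ increases the trace norm by at most the norm of $M$.

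\begin{lemma}\label{elem}
\begin{enumerate}
\item[(a)] Let $\beta\in\W$, let $z$ be real and measurable, and let $\varphi,\psi\in\Lp^2$. The kernel $\varphi(x)\beta(z(x)-z(y))\psi(y)$ has trace norm at most $\|\beta\|_\W\|\varphi\|_{\Lp^2}\|\psi\|_{\Lp^2}$, and trace $\beta(0)\int\varphi\psi$. The function $\beta(z(x)-z(y))$ is a multiplier of norm at most $\|\beta\|_\W$.
\item[(b)] A $\mathsf C^2$-function $M$ on a compact rectangle is a multiplier. On a square of side $L\ge1$ its norm is at most $CL^2\|M\|_{\mathsf C^2}$.
\item[(c)] If $(\chi_m)$ and $(\tilde\chi_m)$ are two families of functions bounded by $1$, each with disjoint supports, then $\sum_m\|\chi_mA\tilde\chi_m\|_\So\le\|A\|_\So$.
\item[(d)] For $A\in\So$, the function $(\cI A)(a)\coloneqq\int\dd v\,A(v+a,v)$ satisfies $\|\cI A\|_\W\le\|A\|_\So$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), insert the Fourier integral of $\beta$. For (b), rescale to the unit square and extend to a function in $\mathsf H^2(\R^2)$, whose Fourier transform is integrable. It suffices to check (c) and (d) for rank-one operators, where they follow from the Cauchy--Schwarz inequality and Plancherel's theorem.
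\end{proof}

We make two normalizations. Put
\[
E_0\coloneqq\La\cap\La'\,,\qquad E_1\coloneqq\La\setminus\La'\,,\qquad E_2\coloneqq\La'\setminus\La\,.
\]
First, for real $a,b,c,d$ with $ad-bc=1$, the unitary map $\varphi\mapsto(cx+d)^{-1}\varphi\big(\frac{ax+b}{cx+d}\big)$ commutes with $P$, and the underlying M\"obius map preserves $J$. Under Assumptions \ref{assump} the complement of $\La\cup\La'$ contains an interval, so we may and do take $\La,\La'$ bounded. In Theorem \ref{Borel}(a) we likewise take $E_1,E_2$ bounded. In both cases $E_1$ and $E_2$ then have positive distance.

Second, $F(\La,\La';1)=0$ and $F(\La,\La';t)=-T-T^*$ with $T\coloneqq1_{E_1}P1_{E_2}$. If $E_1,E_2$ are bounded and at positive distance, then $1/(x-y)$ agrees on $E_1\times E_2$ with a $\mathsf C_c^\infty$-function of $x-y$. So $T$ is trace class with trace zero. In any case $T$ does not contribute to the blocks in Theorem \ref{Borel}(b). Hence we assume from now on that $f(0)=f(1)=0$.

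Fix an even $\eta\in\mathsf C_c^\infty((-2,2))$ with $\eta=1$ on $[-1,1]$, and set
\[
\eta_j\coloneqq\eta(2^{-j}\,\cdot)\,,\qquad\gamma_0\coloneqq\eta_0\gamma\,,\qquad\gamma_j\coloneqq(\eta_j-\eta_{j-1})\gamma\quad(j\ge1)\,.
\]
Let $(\cE\beta)(a)\coloneqq a\beta'(a)$, in the sense of distributions. We use Peetre's $K$-functional
\[
K(t,\beta)\coloneqq\inf_{\beta_1}\big\{\|\beta-\beta_1\|_\W+t\big(\|\beta_1\|_\W+\|\cE\beta_1\|_\W\big)\big\}\,.
\]
Dilations are isometries of $\W$. Hence, for $\rho\in\mathsf C_c^\infty(\R)$ and uniformly in $L>0$,
\begin{equation}\label{cutoff}
\|\rho(\cdot/L)\beta\|_\W\le C_\rho\|\beta\|_\W\,,\qquad K(t,\rho(\cdot/L)\beta)\le C_\rho K(t,\beta)\,.
\end{equation}

\begin{lemma}\label{classes}
\begin{enumerate}
\item[(a)] Fix $c>0$. Then $f\in\cA$ if and only if $\gamma\in\W$ and
\begin{equation}\label{dyadic}
\sum_{j\ge0}2^j\|\gamma_j\|_\W<\infty\,,\qquad\sum_{m\ge0}2^mK(\ee^{-c2^m},\gamma)<\infty\,.
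\end{equation}
\item[(b)] If $f\in\cA_+$, then $n_j\coloneqq\|\gamma_j\|_\W+\|\gamma_j'\|_\W$ satisfies $\sum_j(j+1)2^jn_j<\infty$, and $f\in\cA$.
\item[(c)] Every continuous $f$ satisfying \eqref{FPS class} lies in $\cA_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first sum is the Littlewood--Paley norm of $B^1_{1,1}(\R)$; see \cite[2.5.12]{Tri83}. For the second, let $V_h\beta\coloneqq\beta(\ee^h\,\cdot)$. This is a strongly continuous group of isometries with generator $\cE$. The quantity $2\pi\|V_h\gamma-\gamma\|_\W$ differs from $\|g(\ee^h\,\cdot)-g\|_{\Lp^1}$ by $O(h)$, and it is at most $4\pi K(h,\gamma)$. Conversely, the choice $\beta_1=t^{-1}\int_0^t\dd h\,V_h\gamma$ gives
\[
K(t,\gamma)\le\frac1t\int_0^t\dd h\,\|V_h\gamma-\gamma\|_\W+t\|\gamma\|_\W+\|V_t\gamma-\gamma\|_\W\,.
\]
So \eqref{D} is equivalent to $\int_0^1\dd t\,K(t,\gamma)/t<\infty$. Substitute $t=\ee^{-cx}$ and use the monotonicity of $K$.

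(b) For $j\ge1$, multiplication by $\eta_j-\eta_{j-1}$ corresponds to convolution with $2^j\psi(2^j\,\cdot)$, where $\psi$ is an even Schwartz function of integral zero. This convolution maps $G$ to a function of $\Lp^1$-norm at most $\int_0^\infty\dd h\,2^j|\psi(2^jh)|\,\|\delta_h^2G\|_{\Lp^1}$. Multiply by $(j+1)2^j$ and sum. Taking $G=g$ and $G=sg$, we obtain the claimed summability for $\gamma_j$ and for $(\eta_j-\eta_{j-1})\gamma'$. The remaining part of $\gamma_j'$ has norm at most $C\sum_{|i-j|\le1}\|\gamma_i\|_\W$. Finally, $\|\cE\gamma\|_\W\le C\sum_j2^j\|\gamma_j'\|_\W<\infty$, so $K(t,\gamma)\le Ct$ and $f\in\cA$.

(c) The functions $g,g',g''$ decay exponentially. Near each of the finitely many singular points $s_i$, both choices of $G$ satisfy $|G(s)-G(s_i)|\le C|s-s_i|^\eps$ and $|G''(s)|\le C|s-s_i|^{\eps-2}$. Use the first bound for $|s-s_i|\le2h$ and the second one elsewhere. This gives $\|\delta_h^2G\|_{\Lp^1}\le Ch^{1+\eps}$.
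\end{proof}

\subsection{The kernel of \texorpdfstring{$f(P(S))$}{f(P(S))}}

For measurable $\xi\colon\R\to[0,1]$ and non-real $\zeta$, let
\[
\Phi_\xi(\zeta)\coloneqq\int_\R\dd t\,\xi(t)\Big(\frac1{t-\zeta}-\frac t{1+t^2}\Big)\,.
\]
Then $0\le\operatorname{Im}\Phi_\xi\le\pi$ in the upper half-plane, and for almost every $x$
\[
\Phi_\xi(x\pm\ii0)=-z_\xi(x)\pm\ii\pi\xi(x)
\]
with a real function $z_\xi$ that depends linearly on $\xi$. We write $z_S$ for $z_{1_S}$. For example, $z_{(a,b)}(x)=\ln|\frac{x-a}{x-b}|+\mathrm{const}$. If $x,y\notin E$, and if $t\mapsto(t-x)^{-2}$ and $t\mapsto(t-y)^{-2}$ are integrable over $E$, then
\begin{equation}\label{divdiff}
-\frac{z_E(x)-z_E(y)}{x-y}=\int_E\frac{\dd t}{(t-x)(t-y)}\,.
\end{equation}

The next lemma is a form of the classical solution of singular integral equations by factorization, compare \cite{Ros66,CH09}. A \emph{principal-value kernel} of an operator is a kernel whose truncations to $|x-y|>\eps$ converge weakly to that operator.

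\begin{lemma}\label{kernel}
Let $S$ be a Borel set, and let $\gamma\in\W$ have compact support. Put $k(a)\coloneqq2\sinh(a/2)\gamma(a)$. Then $f(P(S))$ has the principal-value kernel
\[
1_S(x)\,\frac{k(z_S(x)-z_S(y))}{x-y}\,1_S(y)\,.
\]
\end{lemma}

\begin{proof}
Write $z=z_S$. For real $\sigma\ne0$, the functions
\begin{equation}\label{bpm}
b_\pm\coloneqq\ee^{\ii\sigma z\pm\pi\sigma1_S}
\end{equation}
are the boundary values of $\ee^{-\ii\sigma\Phi_{1_S}}$, which is bounded and has a bounded reciprocal. Hence $b_+^{\pm1}$ preserve the range of $P$, and $b_-^{\pm1}$ preserve the range of $Q\coloneqq\mathds1-P$. So $b_+P+b_-Q$ and $b_+^{-1}P+b_-^{-1}Q$ are mutually inverse. With $q\coloneqq\ee^{-2\pi\sigma}$, it follows that
\begin{align*}
b_-(b_+^{-1}P+b_-^{-1}Q)&=\mathds1+(q-1)1_SP\,,\\
(b_+P+b_-Q)b_-^{-1}&=\mathds1+(q^{-1}-1)1_Sb_-Pb_-^{-1}
\end{align*}
are mutually inverse. Both preserve $\Lp^2(S)$. Restricting to this subspace, we find
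\begin{equation}\label{cov}
\ee^{\ii\sigma z}P(S)\ee^{-\ii\sigma z}=\tau_\sigma(P(S))\,,\qquad\tau_\sigma(t)\coloneqq\frac{qt}{1-t+qt}\,.
\end{equation}
Note that $\tau_\sigma(\tau(s))=\tau(s-\sigma)$.

Write $k(a)=\int\dd\sigma\,\ee^{\ii a\sigma}m(\sigma)$ with $m\in\Lp^1$. Then $\int m=k(0)=0$. From $\int\dd s\,\ee^{\ii as}\tau'(s)=a/(2\sinh(a/2))$ we get $g'=-2\pi\ii\,m*\tau'$. Hence $g=-2\pi\ii\,m*\tau$, as both sides vanish at $-\infty$. In other words, $f=-2\pi\ii\int\dd\sigma\,m(\sigma)\tau_\sigma$ on $[0,1]$. By \eqref{cov},
\[
f(P(S))=-2\pi\ii\int\dd\sigma\,m(\sigma)\,\ee^{\ii\sigma z}P(S)\ee^{-\ii\sigma z}\,.
\]
Now insert the kernel of $P$. The $\delta$-term drops out because $\int m=0$, and the truncated Hilbert transforms are uniformly bounded and converge strongly.
\end{proof}

Next let $S=\bigcup_{l=1}^n(a_l,b_l)$, where the intervals are bounded and have disjoint closures. On $S$, the function $\ee^{z_S}$ is a constant multiple of
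\[
w(x)\coloneqq-\prod_l\frac{x-a_l}{x-b_l}=-1+\sum_l\frac{\nu_l}{b_l-x}\,,\qquad\nu_l>0\,.
\]
Thus $z_S$ maps each component $I$ of $S$ increasingly onto $\R$. Let $U_{S,I}\colon\Lp^2(I)\to\Lp^2(\R)$ be the unitary change of variables $u=z_S(x)$. Put
\[
e_l(x)\coloneqq\frac{\sqrt{\nu_l}}{(b_l-x)\sqrt{w'(x)}}\,,\qquad\Theta_S(x,y)\coloneqq\sum_le_l(x)e_l(y)=\frac{w(x)-w(y)}{(x-y)\sqrt{w'(x)w'(y)}}\,.
\]
The $e_l$ are real-analytic on the closure of each component. We have $\Theta_S(x,x)=1$, and $\Theta_S(x,y)=0$ if $x\ne y$ and $z_S(x)=z_S(y)$. Also $\Theta_S(a_i,b_l)=e_l(a_i)\ne0$ for all $i,l$.

\begin{lemma}\label{finite}
For every $g\in\mathsf C_0(\R)$ and all components $I,I'$ of $S$,
\[
1_If(P(S))1_{I'}=\sum_le_l\,U_{S,I}^*\Op(g)U_{S,I'}\,e_l\,.
\]
That is, $f(P(S))$ has on $S\times S$ the distributional kernel
\begin{equation}\label{finite kernel}
\Theta_S(x,y)\sqrt{z_S'(x)z_S'(y)}\;\gamma(z_S(x)-z_S(y))\,.
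\end{equation}
\end{lemma}

\begin{proof}
If $\gamma\in\W$ has compact support, this is Lemma \ref{kernel}, because $z_S'=w'/w$ and
\[
2\sinh\frac{z_S(x)-z_S(y)}2=\frac{w(x)-w(y)}{\sqrt{w(x)w(y)}}\,.
\]
The corresponding $g$ are dense in $\mathsf C_0(\R)$, and both sides are norm-continuous in $g$.
\end{proof}

\subsection{Sufficiency of the conditions}

\begin{prop}\label{suff}
Under Assumptions \ref{assump}, $F(\La,\La';f)\in\So$ for every $f\in\cA$.
\end{prop}

\begin{proof}
\emph{Step 1: reduction to the endpoints.} We write $\equiv$ for equality modulo $\So$. The commutator of $1_{(b,\infty)}$ with convolution by $\gamma_j$ has its kernel in a square of side $2^{j+2}$. By Lemma \ref{elem}(a),
\begin{equation}\label{comm}
\|[1_{(b,\infty)},\Op(g)]\|_\So\le C\sum_j2^j\|\gamma_j\|_\W<\infty\,,\qquad b\in\R\,.
\end{equation}
Integrating over $b$ shows that $[\varphi,\Op(g)]\in\So$ whenever $\varphi'\in\Lp^1$. This applies to the $e_l$, viewed as functions of $u$. By Lemma \ref{finite} and the properties of $\Theta_S$,
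\[
f(P(S))\equiv\bigoplus_IU_{S,I}^*\Op(g)U_{S,I}\,.
\]
By \eqref{comm} and Lemma \ref{elem}(a), each summand is $\equiv$ to the sum of its compressions to two arbitrarily short intervals at the two ends of $I$.

Under Assumptions \ref{assump}, every endpoint belongs to exactly two of the four sets in \eqref{def F}. These two sets lie on the same side of it and enter with opposite signs. Let $p$ be a common left endpoint of $S$ and $S'$. Near $p$ we use the coordinate $u=z_S(x)$. Then $x$ is an analytic function of $\ee^u$, and $z_{S'}-z_S$ is analytic at $p$. Hence
\begin{equation}\label{phi}
z_{S'}(x)=\phi(u)\coloneqq u+\psi(\ee^u)\,,\qquad\psi\text{ real-analytic near }0\,.
\end{equation}
For $\beta\in\W$, let $\cD\beta$ be the operator on $\Lp^2(-\infty,-R)$ with kernel
\[
\sqrt{\phi'(u)\phi'(v)}\,\beta(\phi(u)-\phi(v))-\beta(u-v)\,.
\]
Here $R=2^{m_0}$ with $m_0\ge3$ so large that $1/2\le\phi'\le2$ on $(-\infty,-R)$. It remains to show that $\cD\gamma\in\So$. Right endpoints are treated in the same way, with $u=-z_S(x)$ and $\gamma(-\,\cdot)$.

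\emph{Step 2: a local estimate.} By Lemma \ref{elem}(a), for intervals $I,I'$,
\begin{equation}\label{crude}
\|1_I(\cD\beta)1_{I'}\|_\So\le3\sqrt{|I||I'|}\,\|\beta\|_\W\,.
\end{equation}
For $m\ge m_0$ let $I_m\coloneqq(-2^{m+1},-2^m)$ and $\tilde I_m\coloneqq(-2^{m+2},-2^{m-1})\cap(-\infty,-R)$. Put $\phi_\theta(u)\coloneqq u+\theta\psi(\ee^u)$. If $\cE\beta\in\W$, then for $u\ne v$ the kernel of $\cD\beta$ equals
\[
\int_0^1\dd\theta\,\sqrt{\phi_\theta'(u)\phi_\theta'(v)}\,\Big[M_1\,\beta\big(\phi_\theta(u)-\phi_\theta(v)\big)+M_2\,(\cE\beta)\big(\phi_\theta(u)-\phi_\theta(v)\big)\Big]\,,
\]
where
\[
M_1\coloneqq\tfrac12\partial_\theta\ln\big[\phi_\theta'(u)\phi_\theta'(v)\big]\,,\qquad M_2\coloneqq\partial_\theta\ln\int_0^1\dd t\,\phi_\theta'(v+t(u-v))\,.
\]
On $\tilde I_m\times\tilde I_m$, both $M_1$ and $M_2$ have $\mathsf C^2$-norm $O(\ee^{-2^{m-1}})$. Lemma \ref{elem}(a),(b) gives
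\[
\|1_{\tilde I_m}(\cD\beta)1_{\tilde I_m}\|_\So\le C2^{3m}\ee^{-2^{m-1}}\big(\|\beta\|_\W+\|\cE\beta\|_\W\big)\,.
\]
Combining this with \eqref{crude}, we obtain for all $\beta\in\W$
\begin{equation}\label{local}
\|1_{\tilde I_m}(\cD\beta)1_{\tilde I_m}\|_\So\le C2^mK(\ee^{-2^{m-2}},\beta)\,.
\end{equation}

\emph{Step 3: summation.} For $u\in I_m$ we split $\gamma=\eta_{m-3}\gamma+\sum_{j\ge m-2}\gamma_j$. The kernel of $\cD(\eta_{m-3}\gamma)$ vanishes for $|u-v|>2^{m-1}$, and that of $\cD\gamma_j$ vanishes for $|u-v|>2^{j+2}$. Therefore
\[
\cD\gamma=\sum_{m\ge m_0}1_{I_m}\cD(\eta_{m-3}\gamma)1_{\tilde I_m}+\sum_{j\ge m_0-2}1_{(-2^{j+3},-R)}(\cD\gamma_j)1_{(-2^{j+4},-R)}\,.
\]
By \eqref{local}, \eqref{cutoff} and \eqref{crude},
\[
\|\cD\gamma\|_\So\le C\sum_m2^mK(\ee^{-2^{m-2}},\gamma)+C\sum_j2^j\|\gamma_j\|_\W\,.
\]
This is finite by Lemma \ref{classes}(a).
\end{proof}

\subsection{Necessity of the conditions}

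\begin{prop}\label{nec}
Under Assumptions \ref{assump}, $F(\La,\La';f)\in\So$ implies $f\in\cA$.
\end{prop}

\begin{proof}
A priori we only know that $g\in\mathsf C_0(\R)$, so the identities below are identities of distributions. Write $F=F(\La,\La';f)$ and $S=\La\cup\La'$. After exchanging $\La$ and $\La'$ if necessary, $S$ has a left endpoint $p$ and a right endpoint $p'$ such that
\[
N\coloneqq(p,p+d)\subset E_1\,,\qquad N'\coloneqq(p'-d,p')\subset E_2
\]
for small $d>0$. Fix $\chi\in\mathsf C_c^\infty(\R)$ with $0\le\chi\le1$ that is positive exactly on $(1,9)$, and put $\chi_m^\pm(u)\coloneqq\chi(\pm2^{-m}u)$. For $m$ in a fixed residue class modulo $4$, the functions $\chi_m^+$ have disjoint supports, and so do the $\chi_m^-$.

\emph{Step 1: high frequencies.} This step follows the idea of Peller's necessity proof. We have $1_NF1_{N'}=-1_Nf(P(S))1_{N'}$, and similarly with $N,N'$ exchanged. Since $\Theta_S(p,p')\ne0$, the function $1/\Theta_S$ is a multiplier on $N\times N'$ if $d$ is small. By \eqref{finite kernel}, both $1_{(-\infty,-R)}\Op(g)1_{(R,\infty)}$ and $1_{(R,\infty)}\Op(g)1_{(-\infty,-R)}$ are trace class for some $R$. Now
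\[
\cI\big(\chi_m^\pm\Op(g)\chi_m^\mp\big)(a)=2^m(\chi*\chi)(\pm2^{-m}a)\,\gamma(a)\,,
\]
and $\chi*\chi>0$ on $[4,16]$. Lemma \ref{elem}(d) and \eqref{cutoff} give
\[
2^m\|\gamma_{m+3}\|_\W\le C\sum_\pm\|\chi_m^\pm\Op(g)\chi_m^\mp\|_\So\quad\text{for }2^m\ge R\,.
\]
By Lemma \ref{elem}(c) there is a $j_0$ with
\begin{equation}\label{high}
\sum_{j\ge j_0}2^j\|\gamma_j\|_\W<\infty\,.
\end{equation}

\emph{Step 2: an identity at the endpoint $p$.} Only $\La$ and $S$ contribute to $1_NF1_N$. We use the coordinate $u=z_\La(x)$ and write $z_S(x)=\phi(u)=u+\psi(\ee^u)$, as in \eqref{phi}. By \eqref{divdiff}, the function $z_S-z_\La=z_{E_2}$ has a strictly negative derivative at $p$. So $\psi'(0)<0$, and after enlarging $R$,
\[
\tfrac12<\phi'(u)<1\,,\qquad\phi''(u)\le-c\,\ee^u\qquad(u<-R)\,.
\]
Divide the kernel of $1_NF1_N$ by $\Theta_\La$, which is smooth and close to $1$ near $(p,p)$. We see that
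\[
A(u,v)\coloneqq\gamma(u-v)-\Xi(u,v)\,\gamma(\phi(u)-\phi(v))\,,\qquad\Xi\coloneqq\sqrt{\phi'(u)\phi'(v)}\,\frac{\Theta_S}{\Theta_\La}\,,
\]
is the kernel of a trace-class operator $A$ on $\Lp^2(-\infty,-R)$. The function $\Xi$ is symmetric, it is smooth in $(\ee^u,\ee^v)$, and $\Xi(u,u)=\phi'(u)$.

Write $u=y+a/2$ and $v=y-a/2$. Then $\phi(u)-\phi(v)=ar$, where
\[
r=r(y,a)\coloneqq\int_{-1/2}^{1/2}\dd t\,\phi'(y+ta)\in(\tfrac12,1)\,.
\]
This function is even in $a$ and strictly decreasing in $y$. On the support of $\chi_m^-(u)\chi_m^-(v)$ we have $|\partial_yr|\ge c\,\ee^{-9\cdot2^m}$. For $2^m>R$ let $A_m\coloneqq\chi_m^-A\chi_m^-$. Substituting $r$ for $y$, we obtain
\begin{equation}\label{key}
(\cI A_m)(a)=2^m\omega(2^{-m}a)\gamma(a)-\Gamma_m(a)\,,\qquad\Gamma_m(a)\coloneqq\int\dd r\,c_m(r,a)\gamma(ar)\,.
\end{equation}
Here $\omega(a)\coloneqq\int\dd y\,\chi(y+a/2)\chi(y-a/2)$ is even and positive on $(-8,8)$, and $c_m\coloneqq\chi_m^-(u)\chi_m^-(v)\,\Xi/|\partial_yr|$. The function $c_m$ belongs to $\mathsf C_c^\infty((\frac12,1)\times\R)$, is even in $a$, and vanishes for $|a|\ge2^{m+3}$. Moreover,
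\begin{equation}\label{cm}
\|c_m\|_{\mathsf C^2}\le\ee^{C2^m}\,,\qquad c_m(r,0)\ge0\,,\qquad\int\frac{\dd r}r\,c_m(r,0)=2^m\omega(0)\,.
\end{equation}
The last identity holds because $\Xi(y,y)=r(y,0)$.

\emph{Step 3: $g$ is integrable.} Fix $m\ge j_0$ with $2^m>R$, and put $\gamma^\flat\coloneqq\eta_m\gamma$. By \eqref{high}, $\gamma-\gamma^\flat\in\W$. In this step, $\sim$ denotes equality on the interval $|a|<2^{m+3}$ up to a function that is locally in $\W$. By evenness in $a$, we can write on this interval
\[
\frac{c_m(r,a)}{2^m\omega(2^{-m}a)}=\varrho(r)+a^2\tilde c(r,a)
\]
with $\tilde c$ smooth. Here $0\le\varrho\in\mathsf C_c^\infty((\frac12,1))$ and $\int\dd r\,\varrho(r)/r=1$.

Since $g(s)/(1+s^2)$ is integrable, $\gamma=\beta-\beta''$ with $\beta\in\W$. Also $a^2\beta''(ar)=\partial_r^2[\beta(ar)]$. Integration by parts in $r$ gives
\[
a^2\int\dd r\,\tilde c(r,a)\gamma(ar)=\int\dd r\,\big(a^2\tilde c-\partial_r^2\tilde c\big)(r,a)\,\beta(ar)\sim0\,.
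\]
As $\cI A_m\in\W$, it follows from \eqref{key} that
\[
\gamma^\flat(a)-\int\dd r\,\varrho(r)\gamma^\flat(ar)\sim0\,.
\]
The left-hand side is supported in $|a|\le2^{m+2}$, so it lies in $\W$.

Let $g^\flat\in\mathsf C_0(\R)$ be the Fourier transform of $\gamma^\flat$, and let
\[
(\mathcal MG)(s)\coloneqq\int\frac{\dd r}r\,\varrho(r)\,G(s/r)\,.
\]
We have shown that $g^\flat-\mathcal Mg^\flat\in\Lp^1$. The norm of $\mathcal M$ on $\Lp^1$ is at most $\int\varrho<1$. On the other hand, $(\mathcal M^ng^\flat)(s)$ is an average of values of $g^\flat$ at points that tend to infinity with $n$. So it tends to $0$ for every $s\ne0$. Hence
\[
g^\flat=\sum_{n\ge0}\mathcal M^n(g^\flat-\mathcal Mg^\flat)\in\Lp^1\,.
\]
Thus $\gamma\in\W$. With \eqref{high}, this proves the first condition in \eqref{dyadic}.

\emph{Step 4: dilations.} Since $a\partial_a[\gamma(ar)]=r\partial_r[\gamma(ar)]$, we have
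\[
(\cE\Gamma_m)(a)=\int\dd r\,\big[a\partial_ac_m-\partial_r(rc_m)\big]\gamma(ar)\,.
\]
The $\W$-norm is dominated by the $\mathsf H^1$-norm. So \eqref{cm} yields a constant $C_0$ with $\|\Gamma_m\|_\W+\|\cE\Gamma_m\|_\W\le\ee^{C_02^m}\|\gamma\|_\W$. Put $\rho\coloneqq\eta/\omega\in\mathsf C_c^\infty(\R)$. By \eqref{key},
\[
\eta_m\gamma=2^{-m}\rho(2^{-m}\,\cdot)\,(\cI A_m+\Gamma_m)\,.
\]
Lemma \ref{elem}(d) and \eqref{cutoff} now give
\[
K\big(\ee^{-(C_0+1)2^m},\gamma\big)\le\sum_{j>m}\|\gamma_j\|_\W+C2^{-m}\|A_m\|_\So+C\ee^{-2^m}\|\gamma\|_\W\,.
\]
Multiply by $2^m$ and sum over $m$. The result is finite by \eqref{high} and Lemma \ref{elem}(c). This is the second condition in \eqref{dyadic}, so $f\in\cA$.
\end{proof}

\section{Computation of the trace}

\begin{proof}[Proof of Theorem \ref{main}]
The equivalence is given by Propositions \ref{suff} and \ref{nec}. Let $f\in\cA$, and let $Q_\eps$ be the indicator function of the set of points at distance more than $\eps$ from all endpoints of $\La$ and $\La'$. Since $F$ is trace class, $\tr F=\lim_{\eps\to0}\tr Q_\eps FQ_\eps$.

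By Lemmas \ref{finite} and \ref{elem}(a), each of the four operators $Q_\eps f(P(S))Q_\eps$ is trace class, and
\[
\tr Q_\eps f(P(S))Q_\eps=\gamma(0)\int_S\dd x\,Q_\eps(x)\,z_S'(x)\,.
\]
On $E_0$ the four integrands cancel, because $z_\La+z_{\La'}=z_{\La\cap\La'}+z_{\La\cup\La'}$. On $E_1$ we are left with
\[
z_\La'(x)-z_{\La\cup\La'}'(x)=-z_{E_2}'(x)=\int_{E_2}\frac{\dd t}{(t-x)^2}\,,
\]
and symmetrically on $E_2$. Hence $\tr F=2\gamma(0)J$. By \eqref{gamma0}, this is \eqref{formula}.
\end{proof}

\section{Discussion of results}\label{discussion}

\subsection{Examples of test functions}
No power-type modulus of continuity is needed in Theorem \ref{main}. Let $f$ be smooth on $(0,1]$ and equal to $|\ln t|^{-b}$ near $t=0$. For $b>1$ the functions $g$, $g''$ and $sg'$ are integrable, so $f\in\cA$. For $0<b\le1$ we have $g\notin\Lp^1$, so $F$ is not trace class.

The conditions \eqref{B} and \eqref{D} are independent. A compactly supported H\"older function $g$ of unbounded variation satisfies \eqref{D}. It violates \eqref{B}, which implies $g'\in\Lp^1$.

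In the other direction, let $g$ be smooth, zero for $s<0$, and equal to $\sin(s)/(s\ln^2s)$ for large $s$. Then $g,g''\in\Lp^1$, so \eqref{B} holds. For small $h$, however, the average of $|\sin(\ee^hs)-\sin s|$ over intervals of length $C/h$ is bounded below. Hence
\[
\|g(\ee^h\,\cdot)-g\|_{\Lp^1}\ge c\int_{C/h}^\infty\frac{\dd s}{s\ln^2s}-Ch\ge\frac c{\ln(1/h)}\,,
\]
and \eqref{D} fails. Here $f$ is smooth on $(0,1)$ and $U(0,1;f)$ converges absolutely, yet $F$ is not trace class.

\subsection{Why Theorem \ref{Borel}(b) is stated for blocks}
For $n\ge2$ let $I_n\coloneqq(4^n,4^n+1/n)$. Put $\La\coloneqq\bigcup_nI_n$, $\La'\coloneqq\La+1$ and $S\coloneqq\La\cup\La'$. Then $J\le C\sum_nn^{-2}<\infty$.

Take $f=h_\alpha$. Let $x=4^n+\lambda/n$ and $y=4^n+1+\lambda'/n$ with $\lambda,\lambda'\in[\frac14,\frac34]$. As $n\to\infty$,
\[
z_S(x)-z_S(y)\to\ln\frac\lambda{1-\lambda}-\ln\frac{\lambda'}{1-\lambda'}
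\]
uniformly. Only finitely many $\gamma_j$ contribute to the kernel of $F$ at such points. By Lemma \ref{kernel}, this kernel is $-k(z_S(x)-z_S(y))/(x-y)$, where $k$ is continuous and $k'(0)=\gamma(0)\ne0$. So $1_{I_n}F1_{I_n+1}$ has Hilbert--Schmidt norm at least $c/n$ for large $n$. By Lemma \ref{elem}(c), $F(\La,\La';h_\alpha)$ is not trace class.

\subsection{What is not proved}
We do not claim that $\cA_+$ is the largest class for which Theorem \ref{Borel} holds. By Theorem \ref{main}, the largest class lies between $\cA_+$ and $\cA$. Intersecting sets other than two intervals are covered only by Theorem \ref{Borel}(a). For them we have not proved that $f\in\cA$ is necessary.

\appendix
\section{Proof of Theorem \ref{Borel}}

We begin with two bounds on exponential moments. The first is Zygmund's classical argument for conjugate functions. The second is derived from the matrix case of a determinant formula of Gebert \cite[Theorem 2.1]{Geb18}, whose short proof we recall. Both use the inequality $\sin(\pi\kappa)\ge\pi\kappa(1-\kappa)$ for $0<\kappa<1$.

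\begin{lemma}\label{moments}
Let $\kappa,\kappa'\in(0,1)$.
\begin{enumerate}
\item[(a)] For measurable $\xi\colon\R\to[0,1]$,
\[
\int_{\{\xi=1\}}\dd x\,\frac{\ee^{\pm\kappa z_\xi(x)}}{1+x^2}\le\frac\pi{1-\kappa}\,.
\]
\item[(b)] For disjoint Borel sets $\La,\La'$ and $z\coloneqq\kappa z_\La+\kappa'z_{\La'}$,
\[
\int_\La\dd x\int_{\La'}\dd y\,\frac{\ee^{\pm(z(x)-z(y))}}{(x-y)^2}\le\frac{J(\La,\La')}{(1-\kappa)(1-\kappa')}\,.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The functions $\pm\operatorname{Im}\ee^{\pm\kappa\Phi_\xi}$ are harmonic and non-negative in the upper half-plane, with boundary values $\ee^{\mp\kappa z_\xi}\sin(\pi\kappa\xi)$. Their value at $\ii$ is at most $\pi\kappa$, because $\Phi_\xi(\ii)\in\ii[0,\pi]$. Such a function dominates the Poisson integral of its boundary values, and the claim follows.

(b) Approximate $\La$ and $\La'$ from inside by compact sets. The Hilbert transform is continuous on $\Lp^2(\dd x/(1+x^2))$ in the normalization used for $z_\xi$. So the corresponding functions $z$ converge almost everywhere along a subsequence. By Fatou's lemma, we may assume that $\La,\La'$ are compact.

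Choose finite unions of bounded open intervals $O\supset\La$ and $O'\supset\La'$ with disjoint closures. Let $S=\bigcup_i(a_i,b_i)\subset O\cup O'$ be a finite union of intervals with disjoint closures. Define $\mu_i,\nu_i>0$ by
\[
w(\zeta)\coloneqq\exp\int_S\frac{\dd t}{t-\zeta}=\prod_i\frac{b_i-\zeta}{a_i-\zeta}=1+\sum_i\frac{\mu_i}{a_i-\zeta}\,,\qquad\frac1{w(\zeta)}=1-\sum_i\frac{\nu_i}{b_i-\zeta}\,.
\]
The matrix $Y_{ij}\coloneqq\sqrt{\mu_i\nu_j}/(b_j-a_i)$ is orthogonal, because $w(b_j)=0$ and $w'(b_j)=1/\nu_j$. Let $\mathcal P$ index the intervals contained in $O$. Let $Y_0$ and $Y_1$ be the blocks of $Y$ belonging to $\mathcal P\times\mathcal P$ and $\mathcal P\times\mathcal P^c$. Cauchy's determinant formula and the product formulas for the residues $\mu_i,\nu_i$ give
\[
\det(1-Y_1Y_1^*)=(\det Y_0)^2=\prod_{i\in\mathcal P,\,j\notin\mathcal P}\frac{|b_j-a_i||a_j-b_i|}{|a_j-a_i||b_j-b_i|}=\ee^{-J(S\cap O,\,S\cap O')}\,.
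\]
The left-hand side is at most $\exp(-\tr Y_1Y_1^*)$. With $\mu\coloneqq\sum_i\mu_i\delta_{a_i}$ and $\nu\coloneqq\sum_i\nu_i\delta_{b_i}$, this means
\begin{equation}\label{Gebert}
\int_{\overline O}\dd\mu(x)\int_{\overline{O'}}\dd\nu(y)\,\frac1{(x-y)^2}\le J(S\cap O,S\cap O')\,.
\end{equation}

Now let $1_S$ converge weak-$*$ to $\xi\coloneqq\kappa1_\La+\kappa'1_{\La'}$. To achieve this, cut $O\cup O'$ into short intervals and keep from each a concentric interval whose length is the integral of $\xi$ over it. The right-hand side of \eqref{Gebert} tends to $\kappa\kappa'J(\La,\La')$.

The measures $\mu,\nu$ have mass $|S|$ and are carried by $\overline O\cup\overline{O'}$. Their Cauchy transforms converge, since $w\to\ee^{b+\Phi_\xi}$ for a real constant $b$. So they converge weakly. The absolutely continuous parts of the limits have the densities $\pi^{-1}\ee^{b-z}\sin(\pi\xi)$ and $\pi^{-1}\ee^{z-b}\sin(\pi\xi)$. Therefore
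\[
\frac{\sin(\pi\kappa)\sin(\pi\kappa')}{\pi^2}\int_\La\dd x\int_{\La'}\dd y\,\frac{\ee^{-(z(x)-z(y))}}{(x-y)^2}\le\kappa\kappa'J(\La,\La')\,.
\]
Exchanging the two sets gives the other sign.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Borel}]
Let $f_j$ be the test function that corresponds to $\gamma_j$, and put $F_j\coloneqq F(\La,\La';f_j)$ and $k_j(a)\coloneqq2\sinh(a/2)\gamma_j(a)$. Since $\sum_jf_j=f$ uniformly, $\sum_jF_j=F$ in operator norm. Also $\sum_j\gamma_j(0)=\gamma(0)$. By Lemma \ref{classes}(b), it suffices for the direct assertions to bound the relevant trace norms by $C(j+1)2^jn_j$, and to compute the traces for each $j$.

Fix $j$ and let $\kappa\coloneqq1-2^{-j-1}$. Each $\beta\in\{k_j,k_j'\}$ has the form $\sum_\pm\ee^{\pm a/2}\beta_\pm(a)$, where $\|\beta_\pm\|_\W\le n_j$ and $\beta_\pm$ is supported in $|a|\le2^{j+1}$. By \eqref{cutoff}, the functions $\ee^{\pm(1-\kappa)a/2}\beta_\pm(a)$ have $\W$-norm at most $Cn_j$. So Lemma \ref{elem}(a) gives
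\begin{equation}\label{weighted}
\big\|\varphi(x)\beta(z(x)-z(y))\psi(y)\big\|_\So\le Cn_j\sum_\pm\|\ee^{\pm\kappa z/2}\varphi\|_{\Lp^2}\|\ee^{\mp\kappa z/2}\psi\|_{\Lp^2}\,.
\end{equation}
If the right-hand side is finite, the trace is $\beta(0)\int\varphi\psi$.

Let $S,E$ be disjoint, let $B\subset S$ satisfy $J(B,E)<\infty$, and put $z_\theta\coloneqq z_S+\theta z_E$. By Lemma \ref{kernel} and \eqref{divdiff}, the operator $1_B[f_j(P(S))-f_j(P(S\cup E))]1_B$ has on $B\times B$ the kernel
\begin{equation}\label{interp}
\int_0^1\dd\theta\int_E\dd t\,\frac{k_j'(z_\theta(x)-z_\theta(y))}{(t-x)(t-y)}\,.
\end{equation}
Whenever the bound \eqref{weighted} for the integrand is integrable in $(\theta,t)$, this operator is trace class with trace $k_j'(0)J(B,E)=\gamma_j(0)J(B,E)$.

\emph{Part (a).} Recall that $E_1,E_2$ are bounded. Choose bounded neighbourhoods $\Omega_i$ of $\overline{E_i}$ that have positive distance from each other. We have
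\[
F_j=\big[f_j(P(\La))-f_j(P(\La\cup E_2))\big]-\big[f_j(P(E_0))-f_j(P(E_0\cup E_2))\big]\,.
\]
So $1_{\Omega_2^c}F_j1_{\Omega_2^c}$ is the difference of two operators of the form \eqref{interp}, with $E=E_2$, $B=S\setminus\Omega_2$, and $S=\La$ or $S=E_0$. For $t\in E_2$ and $x\notin\Omega_2$ we have $(t-x)^{-2}\le C/(1+x^2)$. By \eqref{weighted} and Lemma \ref{moments}(a) with $\xi=1_S+\theta1_{E_2}$, both operators have trace norm at most $C2^jn_j$. Furthermore,
\[
\tr1_{\Omega_2^c}F_j1_{\Omega_2^c}=\gamma_j(0)\big[J(\La\setminus\Omega_2,E_2)-J(E_0\setminus\Omega_2,E_2)\big]=\gamma_j(0)J\,.
\]
Exchange the indices $1$ and $2$. We obtain the same norm bound for $1_{\Omega_1^c}F_j1_{\Omega_1^c}$ and, since $\Omega_2\subset\Omega_1^c$, also $\tr1_{\Omega_2}F_j1_{\Omega_2}=\gamma_j(0)J$.

Only the blocks $\Omega_1\times\Omega_2$ and $\Omega_2\times\Omega_1$ remain. There $1/(x-y)$ is a multiplier. By Lemma \ref{kernel}, \eqref{weighted} with $\beta=k_j$, and Lemma \ref{moments}(a), each of the four terms of $F_j$ has trace norm at most $C2^jn_j$ on these blocks. Altogether $F\in\So$ and $\tr F=2\gamma(0)J$.

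\emph{Part (b), direct statement.} The block $1_\La F_j1_\La$ is \eqref{interp} with $B=S=\La$ and $E=\La'$. Apply \eqref{weighted} with $\varphi(x)=\psi(x)=1_\La(x)/(t-x)$ and $z=z_\theta-z_\theta(t)$. Then use the Cauchy--Schwarz inequality in $t$, and Lemma \ref{moments}(b) with $\kappa'=\theta\kappa$. This gives
\[
\|1_\La F_j1_\La\|_\So\le Cn_j\int_0^1\dd\theta\,\frac J{(1-\kappa)(1-\theta\kappa)}\le C(j+1)2^jn_j\,J
\]
with an absolute constant $C$. Hence $\|1_\La F1_\La\|_\So\le C_fJ$, and the trace is $\gamma(0)J$. The other block is symmetric.

\emph{Part (b), converse.} Suppose that $\gamma(0)\ne0$ and $1_\La F1_\La\in\So$. If $\beta\in\W$, then $\|(\beta-\beta(0))\eta(\cdot/\delta)\|_\W\to0$ as $\delta\to0$, by continuity of translations in $\Lp^1$. Choose $\delta\le1$ with
\[
\|(k_0'-\gamma(0))\,\eta(\cdot/\delta)\|_\W\le\tfrac12|\gamma(0)|\,.
\]
Partition $\La$ into countably many Borel sets $B$ on which both $z_\La$ and $z_{\La'}$ oscillate by at most $\delta/2$. For $j\ge1$, $\gamma_j$ vanishes on $[-1,1]$, so $1_BF_j1_B=0$. By Lemma \ref{kernel}, $1_BF1_B$ has the kernel $L(x,y)M(x,y)$, where
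\[
L(x,y)\coloneqq-\frac{z_{\La'}(x)-z_{\La'}(y)}{x-y}\,,\qquad M(x,y)\coloneqq\int_0^1\dd\theta\,k_0'(z_\theta(x)-z_\theta(y))\,.
\]
On $B\times B$, the multiplier $M-\gamma(0)$ has norm at most $|\gamma(0)|/2$. So $1/M$ is a multiplier of norm at most $2/|\gamma(0)|$. Consequently $L$ is a trace-class kernel on $B\times B$, of trace norm at most $2\|1_BF1_B\|_\So/|\gamma(0)|$.

To identify this operator, take $b_\pm$ from \eqref{bpm} with $S=\La'$. From $Pb_+P=b_+P$ and $Pb_-P=Pb_-$ we get
\[
2\sinh(\pi\sigma)\,1_BP1_{\La'}\ee^{\ii\sigma z_{\La'}}P1_B=1_B\big[\ee^{\ii\sigma z_{\La'}},P\big]1_B\,.
\]
Divide by $\sigma$ and let $\sigma\to0$, recalling that $z_{\La'}$ is bounded on $B$. This shows that $L$ is the kernel of the positive operator $4\pi^21_BP1_{\La'}P1_B$, whose trace is $J(B,\La')$. Summing over $B$ with Lemma \ref{elem}(c), we conclude that
\[
J\le\frac2{|\gamma(0)|}\,\|1_\La F1_\La\|_\So<\infty\,.\qedhere
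\]
\end{proof}

\end{document}
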